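\documentclass[english]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\su}{\subseteq}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpn}{\mathbb{F}_p^{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}
\title{Erd\H{o}s-Ginzburg-Ziv constants by greedy coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Fox and Sauermann bounded the Erd\H{o}s-Ginzburg-Ziv constant $\s(G)$ of a finite abelian group $G$ in terms of $r(\Fpn)$, the maximum size of a progression-free subset of $\Fpn$. We give a short, deterministic and self-contained proof of a stronger form of their theorem. A greedy coloring splits any sequence in $\Fpn$ with no zero-sum subsequence of length $p$ into $p-1$ progression-free sets. Hence $\s(\Fpn)\leq (p-1)\,r(\Fpn)+1$, with equality for $p=2$ and $p=3$. A single induction extends this bound to all finite abelian groups.
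\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group, and let $\exp(G)$ be its exponent, i.e.\ the least positive integer $k$ with $kx=0$ for all $x\in G$. Every sufficiently long sequence in $G$ has $\exp(G)$ terms, in distinct positions, that add up to zero. The least length which guarantees this is called the Erd\H{o}s-Ginzburg-Ziv constant $\s(G)$.

We call a subset of $G$ progression-free if it contains no three distinct elements $x,y,z$ with $y+z=2x$, and we write $r(G)$ for the maximum size of such a subset. In particular, $r(\F_2^n)=2^n$.

The constant $\s(G)$ is named after the theorem of Erd\H{o}s, Ginzburg and Ziv \cite{egz} that $\s(\Z/k\Z)=2k-1$. Its study in higher rank began with Harborth \cite{harb}, and Alon and Dubiner \cite{alondub} showed that $\s((\Z/k\Z)^n)=O(k)$ for each fixed $n$. For a fixed odd prime $p$, Ellenberg and Gijswijt \cite{ellengijs} proved that $r(\Fpn)$ is exponentially smaller than $p^n$, and Naslund \cite{naslund} adapted their method to $\s(\Fpn)$.

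Fox and Sauermann \cite{foxsauermann} then compared the two quantities directly. They showed that $\s(\Fpn)\leq 2p\cdot r(\Fpn)$ for odd primes $p$, and their main theorem states, in the notation of Theorem \ref{thm1} below, that
\begin{equation}\label{eq-fs}
\s(G)<3\exp(G)\cdot\bigl(r(\F_{p_1}^{n_1})+\dots+r(\F_{p_m}^{n_m})\bigr).
\end{equation}
Their proof turns a sequence in $\Fpn$ into a subset of $\Fp^{n+1}$, intersects this subset with a random hyperplane, and deletes a point from each progression that survives. Two inductions, one for $p$-groups and one for their products, then lead to \eqref{eq-fs}.

Much stronger numerical bounds for large $p$ have since been found by Sauermann \cite{sauermann}, Zakharov \cite{zakharov}, and Sauermann and Zakharov \cite{sauermannzakharov}. Most recently, Han and Zhang \cite{hanzhang} proved $\s((\Z/k\Z)^n)\leq\binom{2n}{n}(k-1)+1$ using group rings and the polynomial method. The aim of this note is a simple proof of \eqref{eq-fs}. It relies on none of these results, and it treats all primes alike. It also removes the factor $3$ and replaces the sum by a maximum.

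\begin{theo}\label{thm1}
Let $G$ be a non-trivial finite abelian group, and let $p_1,\dots,p_m$ be the primes dividing $\exp(G)$. Decompose $G$ into cyclic groups of prime power order, and let $n_i$ count the factors whose order is a power of $p_i$. Then
$$\s(G)\leq(\exp(G)-1)\cdot\max_{1\leq i\leq m}r(\F_{p_i}^{n_i})+1.$$
\end{theo}

The right-hand side is at most $\exp(G)\cdot\max_i r(\F_{p_i}^{n_i})$, so \eqref{eq-fs} follows. For $G=(\Z/k\Z)^n$ all the $n_i$ equal $n$, and the bound reads as follows.

\begin{coro}\label{coro2}
For all integers $k\geq 2$ and $n\geq 1$ we have
$$\s((\Z/k\Z)^n)\leq(k-1)\cdot\max_{p}r(\Fpn)+1,$$
where $p$ ranges over the primes dividing $k$.
\end{coro}

Equality holds when $k$ is a power of $2$, by Harborth's example \cite{harb} consisting of $k-1$ copies of each vector in $\{0,1\}^n$. It also holds for $k=3$, as one sees by taking two copies of each element of a largest progression-free subset of $\F_3^n$.

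Theorem \ref{thm1} will be derived in Section \ref{sect3} from the following statement, which is proved in Section \ref{sect2}.

\begin{theo}\label{thm3}
Let $p$ be a prime and $n\geq 1$. Every sequence in $\Fpn$ with no zero-sum subsequence of length $p$ can be partitioned into at most $p-1$ subsequences, each consisting of distinct elements that form a progression-free set. In particular,
$$\s(\Fpn)\leq(p-1)\cdot r(\Fpn)+1.$$
\end{theo}

For $p\geq 11$ the set $\{0,1,3,4\}^n$ is progression-free, so for these primes the displayed inequality is also a consequence of \cite{hanzhang}. The proof below is a single degree count in a graph on the terms of the sequence, with no additional dimension and no random choice.

\section{Proof of Theorem \ref{thm3}}\label{sect2}

Let $a_1,\dots,a_N$ be a sequence in $\Fpn$ with no zero-sum subsequence of length $p$, and let $\mu(x)$ denote the number of occurrences of $x$ in it. For a given $x$, consider the pairs $\{y,z\}\su\Fpn$ with $y\neq z$ and $y+z=2x$. As $z=2x-y$, these pairs are disjoint and do not contain $x$. From each pair select the element with fewer occurrences, breaking ties arbitrarily, and let $L(x)$ be the set of all indices $j$ such that $a_j$ is a selected element.

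\begin{lem}\label{lem4}
If $x$ occurs in the sequence, then $\mu(x)+2\vert L(x)\vert\leq p-1$.
\end{lem}

\begin{proof}
If $y$ was selected from $\{y,z\}$, then we can match each occurrence of $y$ with its own occurrence of $z$. This gives $\vert L(x)\vert$ disjoint pairs of terms, each with sum $2x$ and none using an occurrence of $x$.

Suppose that $\mu(x)+2\vert L(x)\vert\geq p$, and put $t=\min(\vert L(x)\vert,\lfloor p/2\rfloor)$. Then $0\leq p-2t\leq\mu(x)$, since either $t=\vert L(x)\vert$ or $p-2t\leq 1$. Thus we can take $t$ of the pairs and $p-2t$ occurrences of $x$. These are $p$ terms with sum $px=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Form a graph on $\{1,\dots,N\}$ with two kinds of edges: join distinct $i$ and $j$ whenever $a_i=a_j$, and join each $i$ to all $j\in L(a_i)$. The terms indexed by an independent set are distinct. They also form a progression-free set, because if $a_i,a_j,a_{j'}$ are distinct and $a_j+a_{j'}=2a_i$, then $j$ or $j'$ lies in $L(a_i)$. So it suffices to color the graph properly with $p-1$ colors.

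Consider the subgraph induced on a non-empty set $U$ of vertices. Each $i\in U$ lies in at most $\mu(a_i)-1$ edges of the first kind, and $U$ spans at most $\sum_{i\in U}\vert L(a_i)\vert$ edges of the second kind. By Lemma \ref{lem4}, the degrees in this subgraph add up to at most
\begin{equation}\label{eq-degrees}
\sum_{i\in U}\bigl(\mu(a_i)-1+2\vert L(a_i)\vert\bigr)\leq(p-2)\vert U\vert.
\end{equation}
Hence some vertex of $U$ has at most $p-2$ neighbors in $U$. By induction on $\vert U\vert$, we can color the rest of $U$ properly with $p-1$ colors, and at least one color remains available for this vertex. Taking $U=\{1,\dots,N\}$ gives the desired partition, and in particular $N\leq(p-1)\cdot r(\Fpn)$.
\end{proof}

The idea of building a zero-sum from progressions with a common middle term is that of Fox and Sauermann: for odd $p$ and sequences without repetitions, Lemma \ref{lem4} is \cite[Lemma 5]{foxsauermann}. As they note, Alon \cite[Proposition 2.5]{alon} had earlier extracted a progression-free set from points that are middle terms of few progressions. The greedy coloring is classical, see Szekeres and Wilf \cite{szekereswilf}. What we add is the graph, in which the middle term of each progression is joined only to its less frequent end. With this choice, one inequality controls repetitions and progressions together.

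\begin{remark}
On the way to \eqref{eq-fs}, Fox and Sauermann prove that $\vert A\vert<2p\cdot r(\Fp^{n-1})$ whenever $p\geq 3$, $n\geq 2$ and no $p$ distinct elements of $A\su\Fpn$ add up to zero \cite[Theorem 3]{foxsauermann}. We do not need this, but their use of random hyperplanes recovers it from \eqref{eq-degrees}. View $A\neq\emptyset$ as a sequence, so that its graph has at most $(p-2)\vert A\vert/2$ edges. A uniformly random non-zero linear map $\varphi\colon\Fpn\to\Fp$ is constant on a given edge with probability less than $1/p$, so some $\varphi$ is constant on fewer than $\vert A\vert/2$ edges. Removing one end of each such edge leaves more than $\vert A\vert/2$ points, and each of the $p$ fibers of $\varphi$ contains at most $r(\Fp^{n-1})$ of them.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sect3}

To pass to general groups we collect terms into blocks, as Erd\H{o}s, Ginzburg and Ziv \cite{egz} already did (see also \cite[Hilfssatz 2]{harb} and \cite[Proposition 3.1]{chietal}). It is known that bounds of the shape $(k-1)R+1$, where $k$ is the exponent, survive this step without loss; see \cite[Theorem 1.4]{edeletal} and \cite{hanzhang}. For this reason one induction is enough.

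\begin{proof}[Proof of Theorem \ref{thm1}]
Let $R=\max_i r(\F_{p_i}^{n_i})$. We show by induction on $k$ that every subgroup $H\su G$ of exponent $k$ satisfies $\s(H)\leq(k-1)R+1$. For $k=1$ the group $H$ is trivial and $\s(H)=1$. For $k>1$, write $k=p\ell$, where $p=p_i$ for some $i$. Then $pH$ is a subgroup of $G$ of exponent $\ell$, and $K=\{x\in G\mid px=0\}$ is isomorphic to $\F_{p_i}^{n_i}$.

Take a sequence in $H$ of length
$$(k-1)R+1=\ell\cdot(p-1)R+\bigl((\ell-1)R+1\bigr).$$
By a block we mean $\ell$ terms whose sum lies in $K$. Any $(\ell-1)R+1$ terms contain a block, as we see by multiplying them by $p$ and applying the induction hypothesis to $pH$. By the displayed identity, we can therefore remove $(p-1)R+1$ disjoint blocks one after another. Their sums form a sequence in $K$, so by Theorem \ref{thm3} some $p$ of these sums add up to zero. The corresponding blocks together form a zero-sum subsequence of length $p\ell=k$.
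\end{proof}

\end{document}
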